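# Persuasion with limited communication capacity: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender faces many independent copies of a persuasion problem and reaches the receiver through a noisy channel. Le Treust and Tomala showed that his optimal payoff converges to the value of a single persuasion problem with a constraint on mutual information. We give a short, self-contained proof. The lower bound compares the game with a fictitious experiment through one penalized payoff function. It needs no estimate of the receiver's beliefs, no typical sequences, no genericity argument and no coding theorem. We also show that the published statement requires a continuity hypothesis when the number of channel uses per problem tends to zero, and that this hypothesis is exactly the right one.

## 1 Introduction

An expert who advises on many decisions at once must summarize, and his summary may be garbled on its way. The decision maker has her own objectives and draws from the summary every inference it allows. Le Treust and Tomala (2019a), henceforth LT, determine what the expert can obtain. With $n$ independent problems and $k$ uses of a channel of capacity $C$, he does asymptotically as well as in a single problem where his signal may carry $\frac knC$ bits about the state.

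This paper asks how much of the original proof is needed. Its difficult part is the construction of a good strategy. Information theory supplies codes for a receiver who decodes as she is told. A strategic receiver may exploit whatever else the code reveals, so LT estimate her Bayesian beliefs problem by problem.

We avoid this estimate. Consider a fictitious experiment in which a codeword is drawn first and the states are then drawn from the posteriors it prescribes. In this experiment, the sender's loss from any deviation of the receiver is at most a constant times her own loss. This is an inequality between expectations of bounded functions, so it survives a small change of the underlying distribution. One application of Jensen's inequality shows that the actual game is such a small change. In the actual game a best reply loses nothing, and the lower bound follows.

The argument covers all positive limits of $k/n$ at once, including $+\infty$. The statement of LT also includes the limit $0$, where it can fail. We prove the statement in every case in which it is true, and give counterexamples in all the others.

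### 1.1 Motivating example

An investor gains $1$ from a good project and loses $2$ from a bad one. Projects are independent and equally likely to be good or bad. A firm wants as many as possible to be financed. Suppose for now that communication is free, and compare two plans.

Under the first plan, the firm recommends every good project, and each bad project independently with probability $1/4$. A recommended project is good with probability $4/5$. The investor obeys and finances a fraction $5/8$ of the projects on average.

Under the second plan, the firm recommends the whole first quarter of the list, and only the good projects in the remainder. The expected frequencies of the pairs (quality, recommendation) are unchanged. Yet the investor rejects the first quarter, and the fraction drops to $3/8$. Transmitting recommendations with the right frequencies is therefore not enough.

The first plan has a property that we will use. Rejecting a recommended project costs the investor $2/5$ and the firm $1$, while financing any other project helps the firm. Hence, whatever the investor does,

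$$\text{firm's payoff}+\tfrac52\times\text{investor's loss from disobeying}\ \ge\ \tfrac58 .$$

Our proof carries an inequality of this form over to a limited channel.

### 1.2 Related literature

LT extend the model of Kamenica and Gentzkow (2011). Their lower bound proceeds in four stages:

1. A density argument reduces the problem to posteriors at which the receiver's action is locally constant.
2. A code is built from typical sequences and the covering and packing lemmas.
3. The divergence between actual and target beliefs is bounded, conditionally on the absence of coding errors.
4. The inequalities of Markov and Pinsker turn this bound into a bound on payoffs.

The extensions by Le Treust and Tomala (2019b) and Bou Rouphael and Le Treust (2021) follow the same plan, and we know of no other proof. Here stages 1, 3 and 4 are replaced by the penalty inequality, and stage 2 by a direct computation. For the upper bound we reproduce the argument of LT, which is already short.

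Our coding tools are known. The sender uses the *likelihood encoder*. Its analysis through an idealized distribution is due to Cuff (2013) and Song, Cuff and Poor (2016), and rests on the soft covering idea of Wyner (1975). Schieler and Cuff (2014) use it against an eavesdropper who chooses his actions optimally. The randomized decoder and the use of Jensen's inequality come from Yassaee, Aref and Gohari (2013). Yassaee (2015) applies their technique to the Bhattacharyya coefficient of an actual and an ideal distribution. Part 3 of Appendix A.1 is an instance of this method.

Bounding the sender's loss by the receiver's regret is an exact penalty argument, as in linear programming. Related estimates appear in work on approximately optimal receivers, such as Chen and Lin (2023). Our contribution is to combine these ideas so that beliefs drop out of the lower bound, and to settle when the theorem holds at zero rate.

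Section 2 recalls the model and Section 3 states the results. Section 4 gives an example at zero rate, Section 5 treats problems of several types, and Section 6 concludes. All proofs are in the Appendix.

## 2 Model

### 2.1 The persuasion problem

The set of states $\Omega$ and the set of actions $A$ are finite. The prior $\mu\in\Delta(\Omega)$ has full support, which is no restriction since null states can be deleted. The sender and the receiver have payoffs $u_S,u_R:\Omega\times A\to\mathbb R$. We extend these linearly to beliefs, writing $u_S(\nu,a)$ and $u_R(\nu,a)$, and let $\|\cdot\|$ denote the supremum norm. The channel is a transition probability $Q:X\to\Delta(Y)$ between finite sets.

For integers $n,k\ge1$, the game runs as follows.

1. The sender publicly commits to a strategy $\sigma:\Omega^n\to\Delta(X^k)$.
2. The states $\omega^n$ are drawn from the product distribution $\mu^n$, the inputs $x^k$ from $\sigma(\omega^n)$, and the outputs $y^k$ with probability $\prod_tQ(y_t|x_t)$.
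3. The receiver sees $y^k$ and plays $a^n=\tau(y^k)\in A^n$.

The payoffs are the averages $\bar u_S(\omega^n,a^n)=\frac1n\sum_tu_S(\omega_t,a_t)$ and $\bar u_R(\omega^n,a^n)=\frac1n\sum_tu_R(\omega_t,a_t)$.

### 2.2 Optimal robust payoff

Let $BR(\sigma)$ be the set of maps $\tau:Y^k\to A^n$ that maximize the receiver's expected payoff against $\sigma$. Ties are broken against the sender.

**Definition 2.1.** The *optimal robust payoff* is
$$U^*(n,k)=\sup_\sigma\ \min_{\tau\in BR(\sigma)}\ \mathbb E_\sigma\,\bar u_S\big(\omega^n,\tau(y^k)\big).$$

For a belief $\nu$, put
$$A^*(\nu)=\arg\max_{a\in A}u_R(\nu,a),\qquad u_S^*(\nu)=\min_{a\in A^*(\nu)}u_S(\nu,a).$$

### 2.3 Optimal splitting problem with information constraint

Logarithms are in base 2. Entropy, mutual information and Kullback–Leibler divergence are denoted by $H$, $I(\cdot\,;\cdot)$ and $D$. The *capacity* $C$ is the maximum of $I(x;y)$ over the joint distributions $p(x)Q(y|x)$. We fix a maximizer $p$ and set $q(y)=\sum_xp(x)Q(y|x)$.

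**Definition 2.2.** A *splitting* of $\mu$ is a finite family $s=(\lambda_m,\nu_m)_m$ of positive weights and beliefs such that $\sum_m\lambda_m\nu_m=\mu$. Its payoff and its information are
$$v(s)=\sum_m\lambda_mu_S^*(\nu_m),\qquad I(s)=H(\mu)-\sum_m\lambda_mH(\nu_m)=\sum_m\lambda_mD(\nu_m\|\mu).$$
For $c\in[0,+\infty]$, let $V(\mu,c)=\sup\{v(s):I(s)\le c\}$.

Note that $I(s)=0$ forces every $\nu_m$ to equal $\mu$, so $V(\mu,0)=u_S^*(\mu)$.

## 3 Results

### 3.1 The main result

Say that a sequence $(n_j,k_j)$ has *rate* $r\in[0,+\infty]$ if $\max(n_j,k_j)\to\infty$ and $k_j/n_j\to r$. We use the convention $\infty\cdot0=0$.

**Theorem 3.1.**

1. *For all $n$ and $k$, $\;U^*(n,k)\le V(\mu,\frac knC)$.*
2. *Suppose that $r>0$, or that $C=0$, or that $u_S^*$ is continuous at $\mu$. Then along every sequence of rate $r$,*
$$\lim_{j\to\infty}U^*(n_j,k_j)=V(\mu,rC).$$
3. *In the remaining case, where $r=0$, $C>0$ and $u^*_S$ is discontinuous at $\mu$, there is a sequence of rate $0$ along which $\liminf_jU^*(n_j,k_j)>V(\mu,0)$.*

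Points 1 and 2 are Theorem 3.1 of LT, who state point 2 without the proviso. Point 3 shows that the proviso cannot be weakened. It holds, for instance, whenever the receiver has a unique best action at the prior.

#### 3.1.1 Sketch of proof

**First point, upper bound.** The receiver's beliefs about a uniformly chosen problem form a splitting of $\mu$. Its payoff is the sender's payoff, and its information is at most $\frac knC$.

**Second point, lower bound.** Fix a splitting $s$ with $I(s)<rC$. Draw at random a list of $N$ entries, each pairing a sequence of posteriors with a sequence of channel inputs. The sender picks an entry with probability proportional to the likelihood it gives to the realized states, and sends its inputs. In the fictitious experiment, the entry is picked uniformly and the states are generated from it.

The two experiments are close when $2^{nI(s)}\ll N\ll2^{kC}$. The first inequality makes the generated states look like draws from the prior, and the second makes the entry recoverable from the outputs. Now add to the sender's payoff a large multiple of what the receiver would gain by obeying the recovered entry. The expectation of this sum is at least $v(s)$ in the fictitious experiment. In the game it is at most the sender's payoff, because the receiver plays a best reply.

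### 3.2 A bound for finite $n$ and $k$

The argument just described is not asymptotic. Given a splitting $s$, let the pairs $(m_t,\omega_t)_{t\le n}$ be i.i.d. with law $\lambda_m\nu_m(\omega)$. Independently, let the pairs $(x_t,y_t)_{t\le k}$ be i.i.d. with law $p(x)Q(y|x)$. Define the likelihood ratios
$$L=\prod_{t=1}^n\frac{\nu_{m_t}(\omega_t)}{\mu(\omega_t)},\qquad G=\prod_{t=1}^k\frac{Q(y_t|x_t)}{q(y_t)},$$
so that $\mathbb E\log L=nI(s)$ and $\mathbb E\log G=kC$.

**Proposition 3.2.** *For every splitting $s$ there is a constant $B$ such that, for all positive integers $n,k,N$,*
$$U^*(n,k)\ \ge\ v(s)-2B\sqrt{1-\rho^2},\qquad\text{where}\quad\rho=\mathbb E\Big[\Big(1+\frac LN\Big)^{-1/2}\Big(1+\frac NG\Big)^{-1/2}\Big].$$

The splitting is arbitrary. Its posteriors may lie on the boundary of the simplex or leave the receiver indifferent.

## 4 Illustrating example

The following example shows what goes wrong at zero rate. Take $\Omega=A=\{0,1\}$ with the uniform prior. The receiver gets $1$ if her action matches the state and $0$ otherwise, and the sender gets $u_S(\omega,a)=a$. The receiver is indifferent at the prior, so $V(\mu,0)=u_S^*(\mu)=0$.

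Let the sender use a noiseless binary channel once, to announce whether all $n$ states equal $0$. After a negative answer, each state equals $1$ with probability
$$\frac{1/2}{1-2^{-n}}>\frac12,$$
and the receiver plays $1$ everywhere. Thus $U^*(n,1)\ge1-2^{-n}$ tends to $1$, although the rate is $0$. A single bit breaks $n$ ties.

By point 1 and monotonicity, $V(\mu,c)=1$ for every $c>0$ in this example. The discussion of small capacities in LT takes $V(\mu,\cdot)$ to be continuous at $0$, and this is the step that fails.

## 5 Beyond identical problems

LT also state, without proof, a version with several types of problems. Each type $z$ in a finite set $Z$ has its own prior $\mu^z$ and its own payoffs. Problem $t$ has a commonly known type $z_t$, and the states are independent. Let $\pi_n\in\Delta(Z)$ be the empirical distribution of $z^n$, and let $U^*(z^n,k)$ be the optimal robust payoff. For $\pi\in\Delta(Z)$, define
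$$V^Z(c,\pi)=\sup\Big\{\sum_z\pi(z)v^z(s^z)\ :\ \sum_z\pi(z)I(s^z)\le c\Big\},$$
where $s^z$ ranges over the splittings of $\mu^z$ and $v^z$ is computed with the payoffs of type $z$.

**Theorem 5.1.** *We always have $U^*(z^n,k)\le V^Z(\frac knC,\pi_n)$. If $(n_j,k_j)$ has rate $r\in(0,+\infty]$ and $\pi_{n_j}\to\pi$, then $U^*(z^{n_j},k_j)\to V^Z(rC,\pi)$.*

## 6 Conclusion

The strategic behavior of the receiver enters the lower bound at one place only: her best reply does at least as well as decoding and obeying. Once the sender's payoff is penalized by her regret, the rest is a comparison of two probability distributions.

Two questions remain. The constant $B$ depends on the splitting, so Proposition 3.2 does not by itself give a speed of convergence to $V$. Also, in the case of point 3, we have not determined the limit along each individual sequence.

## A Appendix

We use the inequalities of Jensen, Cauchy–Schwarz and Chebyshev. The upper bound also uses the subadditivity of entropy and the data processing inequality (Cover and Thomas, 2006, Chapter 2).

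### A.1 Proof of Proposition 3.2

*Part 1. The game and the fictitious experiment.* A *codebook* $b$ is a list of $N$ entries $(m^n(\ell),x^k(\ell))$, $\ell=1,\dots,N$. Let $\beta$ be the distribution on codebooks under which all letters are independent, with $m_t(\ell)\sim\lambda$ and $x_t(\ell)\sim p$. Put
$$f_\ell=\prod_{t=1}^n\nu_{m_t(\ell)}(\omega_t),\qquad g_\ell=\prod_{t=1}^kQ(y_t|x_t(\ell)).$$
For fixed $\omega^n$ and $y^k$, their means under $\beta$ are $\mu^n(\omega^n)$ and $q^k(y^k)$.

The strategy $\sigma_b$ picks an index $h$ with probability proportional to $f_h$ and sends $x^k(h)$. Let $\tau_b$ be a best reply to $\sigma_b$ that is worst for the sender. We define two distributions of $(b,\ell,\omega^n,y^k)$.

- Under $P$, draw $b$ from $\beta$, and let $(\omega^n,y^k)$ be generated by the game with strategy $\sigma_b$. Then draw a *guess* $\ell$ with probability proportional to $g_\ell$.
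- Under $\widetilde P$, draw $b$ from $\beta$ and $\ell$ uniformly. Then draw $\omega^n$ from $f_\ell$ and, independently, $y^k$ from $g_\ell$.

In the two proportional draws, the index is uniform if all weights vanish. On the support of $\widetilde P$ the weights do not all vanish, and
$$\widetilde P=\beta(b)\,\frac{f_\ell\,g_\ell}{N},\qquad P=\beta(b)\,\mu^n(\omega^n)\,\frac{\sum_hf_hg_h}{\sum_hf_h}\cdot\frac{g_\ell}{\sum_hg_h}.\tag{1}$$
We write $\mathbb E$ and $\widetilde{\mathbb E}$ for the corresponding expectations.

*Part 2. The penalized payoff.* Choose $a_m\in A^*(\nu_m)$ for each $m$. There is $K\ge0$ such that
$$u_S(\nu_m,a)+K\big[u_R(\nu_m,a_m)-u_R(\nu_m,a)\big]\ \ge\ u_S^*(\nu_m)\qquad\text{for all }m\text{ and }a.\tag{2}$$
Indeed, if $a\in A^*(\nu_m)$, the bracket vanishes and (2) holds by definition of $u_S^*$. For each of the finitely many other pairs $(m,a)$, the bracket is positive.

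Let $a^n(\ell)=(a_{m_t(\ell)})_{t\le n}$ and define
$$F=\bar u_S\big(\omega^n,\tau_b(y^k)\big)+K\Big[\bar u_R\big(\omega^n,a^n(\ell)\big)-\bar u_R\big(\omega^n,\tau_b(y^k)\big)\Big].$$
Then $|F|\le B:=\|u_S\|+2K\|u_R\|$, and we have:
$$\begin{aligned}
U^*(n,k)&\ \ge\ \mathbb E\,\bar u_S\big(\omega^n,\tau_b(y^k)\big)&&\qquad(3)\\
&\ \ge\ \mathbb E\,F&&\qquad(4)\\
&\ \ge\ \widetilde{\mathbb E}\,F-B\,\|P-\widetilde P\|_1&&\qquad(5)\\
&\ \ge\ v(s)-B\,\|P-\widetilde P\|_1.&&\qquad(6)
\end{aligned}$$

- The right side of (3) is an average over $b$ of the payoffs secured by the strategies $\sigma_b$. Each of these payoffs is at most $U^*(n,k)$.
- For (4), fix $b$. Under $P$, the guess is drawn on the basis of $y^k$ alone, so playing $a^n(\ell)$ is a randomized strategy of the receiver. It cannot do better than $\tau_b$.
- Inequality (5) follows from $|F|\le B$.
- For (6), condition on $(b,\ell,y^k)$ under $\widetilde P$. This fixes $\tau_b(y^k)$, and $\omega_t$ has law $\nu_{m_t(\ell)}$. By (2), the conditional mean of $F$ is at least $\frac1n\sum_tu_S^*(\nu_{m_t(\ell)})$. The expectation of this average is $v(s)$.

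*Part 3. The distance between the two distributions.* Keep only the term $h=\ell$ in the sum $\sum_hf_hg_h$ of (1). On the support of $\widetilde P$, this gives
$$\frac P{\widetilde P}\ \ge\ \frac1{\Phi\Psi},\qquad\text{where}\quad\Phi=\frac{\sum_hf_h}{N\mu^n(\omega^n)},\quad\Psi=\frac{\sum_hg_h}{g_\ell}.$$
Under $\widetilde P$, the ratios $L=f_\ell/\mu^n(\omega^n)$ and $G=g_\ell/q^k(y^k)$ have the joint law described in Section 3.2.

Condition on $\ell$, on the $\ell$-th entry of $b$, and on $(\omega^n,y^k)$. The other $N-1$ entries keep their original law, since $f_\ell g_\ell$ does not involve them. The conditional means of $\Phi$ and $\Psi$ are therefore
$$\frac{L+N-1}N\le1+\frac LN\qquad\text{and}\qquad1+\frac{N-1}G\le1+\frac NG.$$
The function $(\phi,\psi)\mapsto(\phi\psi)^{-1/2}=\exp(-\frac12\ln\phi-\frac12\ln\psi)$ is convex and decreasing in each positive argument. The conditional Jensen inequality thus yields
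$$\rho_0:=\sum\sqrt{P\widetilde P}\ =\ \widetilde{\mathbb E}\sqrt{P/\widetilde P}\ \ge\ \widetilde{\mathbb E}\,(\Phi\Psi)^{-1/2}\ \ge\ \rho .$$
By the Cauchy–Schwarz inequality,
$$\|P-\widetilde P\|_1=\sum\Big|\sqrt P-\sqrt{\widetilde P}\Big|\Big(\sqrt P+\sqrt{\widetilde P}\Big)\le\sqrt{(2-2\rho_0)(2+2\rho_0)}\le2\sqrt{1-\rho^2}.$$
Together with (6), this proves the proposition. $\square$

### A.2 Proof of Theorem 3.1, point 1, the upper bound

Fix $\sigma$. For each $y^k$ of positive probability, let $\nu_{t,y^k}$ be the conditional law of $\omega_t$ given $y^k$. Payoffs are additive, so $\tau$ is a best reply if and only if $\tau_t(y^k)\in A^*(\nu_{t,y^k})$ for all $t$ and all such $y^k$. The worst best reply therefore gives the sender exactly $v(s)$, where $s$ is the splitting with posteriors $\nu_{t,y^k}$ and weights $\frac1n\mathbb P_\sigma(y^k)$. Moreover,
$$\begin{aligned}
nI(s)&=H(\omega^n)-\sum_{t=1}^nH(\omega_t\mid y^k)\ \le\ I(\omega^n;y^k)&&\qquad(7)\\
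&\le I(x^k;y^k)&&\qquad(8)\\
&=H(y^k)-\sum_{t=1}^kH(y_t\mid x_t)\ \le\ \sum_{t=1}^kI(x_t;y_t)\ \le\ kC.&&\qquad(9)
\end{aligned}$$

- Line (7) uses the independence of the states and the subadditivity of conditional entropy.
- Line (8) is the data processing inequality for the Markov chain $\omega^n\to x^k\to y^k$.
- Line (9) uses the product form of the channel, subadditivity, and the definition of $C$.

Hence $v(s)\le V(\mu,\frac knC)$. $\square$

### A.3 Proof of Theorem 3.1, point 2, the limit value

We omit the index $j$. Sending a constant input secures $u^*_S(\mu)$, so point 1 gives
$$V(\mu,0)\ \le\ U^*(n,k)\ \le\ V\big(\mu,\tfrac knC\big).\tag{10}$$

#### A.3.1 Zero capacity

If $C=0$, the two bounds in (10) coincide.

#### A.3.2 Positive capacity and positive rate

A lottery between two splittings is a splitting, and it averages both their payoffs and their informations. So the bounded function $V(\mu,\cdot)$ is concave. It is also constant on $[H(\mu),+\infty]$, hence continuous on $(0,+\infty]$. By (10), $\limsup U^*(n,k)\le V(\mu,rC)$. By continuity again, it remains to show that $\liminf U^*(n,k)\ge v(s)$ for every splitting with $I(s)<rC$.

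Since $n/k\to1/r<\infty$ and $\max(n,k)\to\infty$, we have $k\to\infty$. Choose $\gamma$ with $I(s)/r<\gamma<C$, and let $N=\lceil2^{k\gamma}\rceil$. The variables $\log L$ and $\log G$ are sums of $O(k)$ independent, uniformly bounded terms, with respective means $nI(s)$ and $kC$. By Chebyshev's inequality,
$$\tfrac1k\log L\to I(s)/r\qquad\text{and}\qquad\tfrac1k\log G\to C\qquad\text{in probability.}$$
As $\frac1k\log N\to\gamma$, both $L/N$ and $N/G$ tend to $0$ in probability. Hence $\rho\to1$ by bounded convergence, and Proposition 3.2 gives the claim.

#### A.3.3 Zero rate

Suppose that $r=0$ and that $u_S^*$ is continuous at $\mu$. Let $\varepsilon>0$. The function $u_S^*$ is bounded, and $D(\cdot\|\mu)$ is bounded away from $0$ outside any neighborhood of $\mu$. So there is $\kappa\ge0$ such that
$$u_S^*(\nu)\le u_S^*(\mu)+\varepsilon+\kappa D(\nu\|\mu)\qquad\text{for all }\nu.$$
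Averaging over a splitting gives $V(\mu,c)\le V(\mu,0)+\varepsilon+\kappa c$. The conclusion follows from (10). $\square$

### A.4 Proof of Theorem 3.1, point 3

For $\nu$ close to $\mu$ we have $A^*(\nu)\subseteq A^*(\mu)$, so $\liminf_{\nu\to\mu}u_S^*(\nu)\ge u_S^*(\mu)$. Discontinuity at $\mu$ therefore provides $\eta>0$ and beliefs $\nu_i\to\mu$ with $u_S^*(\nu_i)\ge u_S^*(\mu)+3\eta$.

For large $i$, the vector $2\mu-\nu_i$ is a belief, because $\mu$ has full support, and $u_S^*(2\mu-\nu_i)\ge u_S^*(\mu)-\eta$. The splitting with equal weights on $\nu_i$ and $2\mu-\nu_i$ then has payoff at least $u_S^*(\mu)+\eta$, and its information tends to $0$. Thus $V(\mu,c)\ge V(\mu,0)+\eta$ for all $c>0$.

For each $j$, point 2 with $r=1/j$ gives an integer $k_j$ such that $U^*(jk_j,k_j)\ge V(\mu,0)+\eta/2$. The sequence $(jk_j,k_j)$ has rate $0$. $\square$

### A.5 Proof of Theorem 5.1

In A.2, group the posteriors $\nu_{t,y^k}$ according to the type $z_t$. This gives a splitting $s^z$ of $\mu^z$ for each type that occurs. The sender's payoff is $\sum_z\pi_n(z)v^z(s^z)$. Lines (7)–(9) use only the independence of the states, and give $\sum_z\pi_n(z)I(s^z)\le\frac knC$. This proves the upper bound. If $C=0$, a constant input attains this bound, which is then linear in $\pi_n$, and we are done.

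Let $C>0$. As in A.3.2, the function $V^Z(\cdot,\pi)$ is continuous on $(0,+\infty]$. Replacing $\pi_n$ by $\pi$ changes the payoff and the information of a family $(s^z)_z$ by $O(\|\pi_n-\pi\|_1)$, uniformly over families. Hence $\limsup U^*(z^n,k)\le V^Z(rC,\pi)$.

Conversely, fix a family with $\sum_z\pi(z)I(s^z)<rC$. In A.1, use at coordinate $t$ the prior, the payoffs and the splitting of type $z_t$, and take $K$ and $B$ large enough for all types. The proof is unchanged, with $v(s)$ replaced by $\sum_z\pi_n(z)v^z(s^z)$. The variable $\log L$ is still a sum of $n$ independent, uniformly bounded terms, now with mean $n\sum_z\pi_n(z)I(s^z)$. The argument of A.3.2 gives $\rho\to1$, so $\liminf U^*(z^n,k)\ge\sum_z\pi(z)v^z(s^z)$. Taking the supremum over such families and using the continuity of $V^Z(\cdot,\pi)$ completes the proof. $\square$
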